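\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,top=2.5cm,bottom=2.5cm,right=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\title{Ergodicity of $n$-centre billiards with one straight wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1868 Boltzmann proposed that a single straight reflecting wall makes the motion in a central field ergodic. For the Kepler field the resulting billiard is now known to be integrable. We show that the mechanism does work for other power laws: for the potential $|x|^{-\alpha}$ with $\alpha>4$, the billiard map at zero energy is Bernoulli. The exponent $4$ is sharp, and no other energy gives an ergodic map. For a distant wall, the Bernoulli property also holds for every $n$-centre potential with integer exponents at least $5$, for the Lennard-Jones potential, and for suitable systems of Newtonian centres with masses of both signs.
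\end{abstract}
\maketitle

\section{Introduction}

Billiards are among the few Hamiltonian systems for which ergodicity can be proved. An elliptic table is integrable, while dispersing tables and the focusing tables of Bunimovich \cite{Bun} and Wojtkowski \cite{Woj} show the opposite behaviour. In a \emph{mechanical billiard} the particle also feels a force between bounces, and then even a straight wall can produce interesting dynamics.

This paper is about mechanical billiards with one straight wall. Our main examples are the $n$-centre potentials
\begin{equation}\label{eq:potential}
V(x)=\sum_{i=1}^n\frac{m_i}{|x-c_i|^{\alpha_i}},\qquad m_i>0,\quad c_i\in\R^2 .
\end{equation}
The particle solves $\ddot x=\nabla V(x)$ in a half-plane and is reflected elastically at its boundary. We place the centres behind the wall, so that the attraction brings the particle back to it.

The model goes back to Boltzmann \cite{Bol}, who wanted a simple illustration of his ergodic hypothesis. Motion in a central field conserves angular momentum, and a wall which misses the centre breaks this conservation law. Boltzmann observed that the billiard map preserves a measure, for any central force. For the Kepler potential with an inverse-square correction, he asserted that the map is ergodic. Gallavotti and Jauslin \cite{GJ} found that without the correction the system is integrable. Felder \cite{Fel} showed that KAM curves survive a small correction. For larger corrections, Plum, Takeuchi and Zhao \cite{PTZ} report numerical evidence of ergodicity and leave the question open.

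Chaos has since been established in several cases. Baranzini \cite{Bar} constructed symbolic dynamics at positive energy for the potentials \eqref{eq:potential} with at least two centres, on the side of a distant wall which contains the centres. De Blasi, Takeuchi and Terracini \cite{DTT} did so for a small attractive inverse-square correction. Kepler and two-centre billiards in bounded tables are treated in \cite{BBDT,BT}. These theorems produce chaotic invariant subsets, but they do not describe the orbit of a typical point.

The questions behind Boltzmann's proposal have therefore remained unanswered, as far as we know. \emph{Can one straight wall make a smooth central field ergodic? Is any $n$-centre billiard with one straight wall ergodic?} We show that the answer to both is yes.

\subsection{Main results}
For a unit vector $w$ and $d>0$, consider the wall and the half-plane
\[
\ell=\{x:\langle x,w\rangle=d\},\qquad \Pi_\ell=\{x:\langle x,w\rangle\ge d\}.
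\]
Let $H(u,x)=\frac12|u|^2-V(x)$ and
\[
\Sigma_{h,\ell}=\{(u,x): x\in\ell,\ \langle u,w\rangle>0,\ H(u,x)=h\}.
\]
The billiard map $\Phi$ sends a point of $\Sigma_{h,\ell}$ to the position and the reflected velocity at the next bounce. It preserves the area $\mu=dx_\ell\,du_\ell$, where the subscript denotes the component along $\ell$. If $V=O(|x|^{-\alpha})$ with $\alpha>2$, then $\mu$ is finite at energy $h=0$.

\begin{thm}\label{thm:one}
Let $V=|x|^{-\alpha}$ with $\alpha>2$, and let $d>0$.
\begin{enumerate}
\item[(a)] If $\alpha>4$ and $h=0$, then $\Phi$ is defined almost everywhere and is Bernoulli with respect to $\mu$. In particular it is ergodic and mixing.
\item[(b)] At $h=0$, the map $\Phi$ is integrable for $\alpha=4$, and it is not ergodic for almost every $\alpha\in(2,4)$.
\item[(c)] If $-d^{-\alpha}<h<0$, then $\Phi$ has invariant curves and is not ergodic. If $h>0$, a non-empty open set of orbits never returns to the wall.
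\end{enumerate}
\end{thm}

Our second result shows that rotational symmetry is not needed. Only the behaviour of the potential at infinity matters.

\begin{definition}\label{def:adm}
A potential is \emph{admissible of order $\alpha$} if, for large $|x|$, it is smooth, has the form $V=M|x|^{-\alpha}(1+g)$ with $M>0$, and satisfies
\[
|\partial^\nu g(x)|\le C_\nu|x|^{-1-|\nu|}\quad\text{for all multi-indices }\nu,\qquad \Delta\log V\ge -CV .
\]
\end{definition}

\begin{thm}\label{thm:many}
Let $V$ be admissible of order $\alpha>4$. There is $d_0>0$ such that, for every $w$ and every $d>d_0$, the billiard map on $\Sigma_{0,\ell}$ is defined almost everywhere and is Bernoulli with respect to $\mu$.
\end{thm}

\begin{rem}
Theorem \ref{thm:many} applies to the following potentials.
\begin{itemize}
\item The potentials \eqref{eq:potential} with $\alpha=\min\alpha_i>4$, provided each $\alpha_i$ either equals $\alpha$ or is at least $\alpha+1$. The number, positions and masses of the centres are arbitrary. Here $\log V$ is subharmonic, because the logarithm of each summand is harmonic.
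\item The Lennard-Jones potential $|x|^{-6}-|x|^{-12}$.
\item Some Newtonian potentials $\sum m_i|x-c_i|^{-1}$ with masses of both signs. By polynomial interpolation, we can choose $\sum m_i\delta_{c_i}$ with the same moments as $\Delta^2\delta_0$ up to order six. Then $V=9|x|^{-5}(1+O(|x|^{-3}))$, with the corresponding bounds on derivatives.
\end{itemize}
\end{rem}

\begin{rem}
For $\alpha=6$, the van der Waals exponent, the substitution $z\mapsto z^{-2}$ turns the system of Theorem \ref{thm:one} into the free billiard in a cardioid. This billiard is hyperbolic \cite{Woj} and ergodic \cite{Sza,Mar}. Such substitutions are classical \cite{Arn}, and they have been used to relate integrable mechanical billiards \cite{TZ}. We have not found their application to Boltzmann's problem in the literature.

In general the table is a loop of a sinusoidal spiral, with unbounded curvature at its vertex. For $\alpha>6$ it does not embed in the plane. In Theorem \ref{thm:many} it also carries a metric whose curvature may be unbounded. We therefore prove ergodicity directly. The defocusing inequality in Section \ref{sec:cones} is modelled on Wojtkowski's \cite{Woj}. Section \ref{sec:ergodic} follows the method of Sinai and Chernov \cite{SC}, as developed by Liverani and Wojtkowski \cite{LW}.
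\end{rem}

\begin{rem}
Boltzmann's own potential decays like $|x|^{-1}$, so it is not covered, and our results do not decide the question of \cite{PTZ} for it. Our energy level is also non-compact, although $\mu$ is finite. For attracting power laws this cannot be avoided, by Theorem \ref{thm:one}(c).
\end{rem}

The paper is organized as follows. Section \ref{sec:JM} turns the problem into a geodesic billiard and describes its singular set. Section \ref{sec:cones} proves the defocusing inequality and constructs invariant cones. Section \ref{sec:ergodic} proves Theorems \ref{thm:one}(a) and \ref{thm:many}. Parts (b) and (c) of Theorem \ref{thm:one} are proved in Appendix \ref{app}.

\section{Geometric set-up and the JM metric}\label{sec:JM}

\subsection{The table at zero energy}
Let $V$ be admissible of order $\alpha>4$. Multiplying $V$ by a constant does not change the zero energy trajectories. After a rotation and a dilation, we may thus assume that $\Pi_\ell=\{\operatorname{Re}z\ge1\}\subset\C$ and $V=|z|^{-\alpha}(1+g)$. On $\{|z|\ge 1/2\}$ we then have
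\begin{equation}\label{eq:small}
|\partial^\nu g|\le\ve|z|^{-1-|\nu|}\quad(|\nu|\le5),\qquad \Delta\log V\ge-\ve V,
\end{equation}
where $\ve\to0$ as $d\to\infty$, uniformly in $w$. In Theorem \ref{thm:one} we have $g=0$ for every $d$. So both theorems reduce to proving the Bernoulli property for small $\ve$. From now on $c,C>0$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $\alpha$, unless stated otherwise.

By the Jacobi--Maupertuis principle, zero energy solutions are reparametrized geodesics of $V|dz|^2$. This metric is conformal to the Euclidean one, so the reflection law is unchanged. Put
\[
q=\frac{2}{\alpha-2}\in(0,1),\qquad \zeta=re^{i\phi}=z^{-1/q},
\]
where $\zeta$ lies on the universal cover of $\C\setminus\{0\}$. Up to a constant factor, the metric becomes $e^{2\omega}|d\zeta|^2$ with $\omega=\frac12\log(1+g)$. It is defined for $0<r\le2$, and
\begin{equation}\label{eq:omega}
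|\nabla^k\omega|\le C\ve r^{q-k},\qquad 0\le k\le5 .
\end{equation}
The half-plane becomes
\[
D=\{|\phi|<\pi/(2q),\ 0<r^q\le\cos q\phi\}.
\]
Spatial infinity is now the vertex $O=\{r=0\}$. The angle of $D$ at $O$ is $\pi/q$, which exceeds $\pi$ exactly when $\alpha>4$. Euclidean notions below refer to the projection to $\C$.

The wall is the curve $P(\phi)=(\cos q\phi)^{1/q}e^{i\phi}$, and $dP/d\phi=i\,r^{1-q}e^{i(1+q)\phi}$. Its outer normal and Euclidean radius of curvature are therefore
\begin{equation}\label{eq:wall}
N=e^{i(1+q)\phi},\qquad \bar R=\frac{r^{1-q}}{1+q}.
\end{equation}
Let $t$ be the JM arc length on the wall, oriented with $D$ on its left. Let $\kappa=1/R$ be the geodesic curvature of the wall and $K$ the Gaussian curvature.

\begin{lemma}[Curvatures]\label{lem:curv}
For small $\ve$,
\[
|K|\le C\ve r^{q-2},\qquad K\le C\ve,\qquad R=(1+O(\ve))\bar R,\qquad |R'(t)|\le CR/r,\qquad R''(t)\le-c\,r^{-1-q}.
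\]
\end{lemma}
\begin{proof}
We have $K=-e^{-2\omega}\Delta\omega=-q^2\Delta_z\log V/(2V)$. With \eqref{eq:omega} and \eqref{eq:small} this gives the first two bounds. The first two derivatives of $\bar R$ with respect to Euclidean arc length are
\[
-\frac{1-q}{1+q}\tan q\phi\qquad\text{and}\qquad-\frac{q(1-q)}{1+q}\,r^{-1-q}.
\]
Moreover $R=\bar Re^{\omega}/(1+\bar R\,\partial_N\omega)$ and $dt=e^\omega|d\zeta|$. By \eqref{eq:omega}, the $k$-th derivatives of $\omega$ and $\bar R\,\partial_N\omega$ along the wall are $O(\ve r^{-k})$ for $k\le2$. The remaining claims follow, since $\bar R/r^2\asymp r^{-1-q}$.
\end{proof}

\subsection{Some properties of geodesics}

\begin{lemma}\label{lem:straight}
Consider a geodesic arc in $\{0<r\le2\}$ whose endpoints satisfy $r\le\rho$. Its total Euclidean curvature is at most $C\ve\rho^q$, and its length is at most $C\rho$.
\end{lemma}
\begin{proof}
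The Euclidean curvature is at most $|\nabla\omega|\le C\ve r^{q-1}$. A subarc with total curvature at most $1/10$ projects to a graph of small slope over a line through the origin. The coordinate $x$ on that line satisfies $|x|\le r$. Hence the total curvature of the subarc is at most
\[
C\ve\int_{|x|\le\max r}|x|^{q-1}dx\le C\ve(\max r)^q .
\]
This is less than $1/10$, so by continuity the bound holds on the whole arc. The length is then at most twice the distance between the projected endpoints. In particular $\max r\le C\rho$.
\end{proof}

Thus a geodesic leaving the wall either tends to $O$ or returns to the wall after a bounded length. The return is transversal because $\kappa>0$. In the second case we call the arc a \emph{chord}.

Since lengths are bounded and $K\le C\ve$, Sturm comparison gives the following property of normal Jacobi fields, the solutions of $J''+KJ=0$:
\begin{equation}\label{eq:sturm}
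J(s_0)=0,\ J'(s_0)=1\quad\Longrightarrow\quad J(s)\ge(1-C\ve)(s-s_0),\ \ J'(s)>0\qquad(s>s_0).
\end{equation}
Likewise, a field with $J(0)>0$ and $J'(0)=0$ stays positive.

We use the coordinates $(\psi,\varphi)$ on $\Sigma=\Sigma_{0,\ell}$. Here $d\psi=\kappa\,dt$, and $\varphi\in(0,\pi)$ is the angle from the wall to the outgoing velocity. Then $\Sigma$ is a bounded open rectangle. Put
\[
a=R\sin\varphi .
\]
Up to a constant factor, $\mu=\sin\varphi\,dt\,d\varphi=a\,d\psi\,d\varphi$, and $a$ is bounded. The involution $(\psi,\varphi)\mapsto(\psi,\pi-\varphi)$ conjugates $\Phi$ to $\Phi^{-1}$. A variation $(\delta\psi,\delta\varphi)$ of the initial condition produces the Jacobi field $J_1\,\delta\psi+J_2\,\delta\varphi$, where
\begin{equation}\label{eq:fields}
J_1(0)=-a,\quad J_1'(0)=1,\qquad J_2(0)=0,\quad J_2'(0)=1 .
\end{equation}

Let $S^+\subset\Sigma$ be the set of initial conditions whose geodesic tends to $O$ inside $D$. Let $S^-$ be its image under the involution. Then $\Phi$ is a diffeomorphism from $\Sigma\setminus S^+$ onto $\Sigma\setminus S^-$.

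\begin{lemma}\label{lem:sing}
The set $S^+$ is the graph of a function $\varphi_*(\psi)$ whose difference quotients lie in $[-1,-c]$. Along the chord issued from $(\psi,\varphi)$ we have $r\ge c\,r_0|\varphi-\varphi_*(\psi)|$, where $r_0$ is the initial value of $r$.
\end{lemma}
\begin{proof}
Fix $P_0=r_0e^{i\phi_0}$ on the wall and write $\zeta=e^{i\phi_0}(x+iy)$. By \eqref{eq:wall}, the direction from $P_0$ to $O$ has an angle $\bar\varphi$ with $\sin\bar\varphi=r_0^q$.

Ignore the wall for the moment. By Lemma \ref{lem:straight}, the geodesics with $|\varphi-\bar\varphi|\le1/10$ are graphs $y=Y(x;\psi,\varphi)$ of small slope over $x>0$. The same holds for nearby starting points. As $x\to0$, the functions $Y(x;\cdot)$ converge uniformly to a continuous function $Y_0$. A geodesic tends to $O$ exactly when it belongs to this family and $Y_0=0$.

The gradient of $Y(x;\cdot)$ is $(J_1,J_2)$ times a factor of fixed sign and of modulus $\asymp1$. By \eqref{eq:sturm}, $J_2\ge cr_0$ for small $x$. Hence
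\begin{equation}\label{eq:Y}
|Y_0(\psi,\varphi)-Y_0(\psi,\varphi')|\ge c\,r_0|\varphi-\varphi'| .
\end{equation}
By Lemma \ref{lem:straight}, $Y_0$ changes sign on the interval $|\varphi-\bar\varphi|\le C\ve r_0^q$. So it has a unique zero $\varphi_*$, and $\sin\varphi_*=(1+O(\ve))r_0^q$.

We check that this geodesic stays in $D$. Lemma \ref{lem:straight}, applied to its final subarcs, gives $|d\phi/dr|\le C\ve r^{q-1}$. Therefore $\cos q\phi-r^q$ increases as $r$ decreases. Thus $S^+$ is the graph of $\varphi_*$.

Near $S^+$ we have $a=(1+O(\ve))r_0/(1+q)$. Up to the length $s_1=(1-q/4)r_0$ we have $|K|\le C\ve r_0^{-2}$. So
\[
\frac{J_1(s_1)}{J_2(s_1)}=1-\frac a{s_1}+O(\ve)\ge c .
\]
The quotient $J_1/J_2$ increases with $s$, because $J_1'J_2-J_1J_2'=a>0$. It is less than $1$, because $J_2-J_1$ stays positive. So, for small $x$, the gradient of $Y(x;\cdot)$ satisfies $c\le J_1/J_2\le1$ and $J_2\ge cr_0$. Letting $x\to0$ gives the bound on the difference quotients of $\varphi_*$.

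Finally, suppose that the chord reaches $r=b$. If $b\ge cr_0$, the last claim is trivial. If $b/r_0$ is small, the chord belongs to the family above and $|Y_0|\le Cb$. The claim then follows from \eqref{eq:Y}.
\end{proof}

\section{The defocusing inequality}\label{sec:cones}

For a chord, the indices $0$ and $1$ refer to its initial and final bounce. We denote its length by $\tau$ and put $\rho=\max(r_0,r_1)$. The number $a_j$ is the focal distance at the $j$-th endpoint. We shall show that the chord is longer than $a_0+a_1$.

\subsection{The one-centre case}
Take two points $P_j=r_je^{i\phi_j}$ of the wall, and put
\[
\theta=|\phi_1-\phi_0|,\qquad\lambda=\log\frac{r_1}{r_0},\qquad\bar\tau=|P_1-P_0| .
\]
The Euclidean focal distances are defined by $\bar\tau\bar a_0=\bar R_0\langle P_0-P_1,N_0\rangle$ and $\bar\tau\bar a_1=\bar R_1\langle P_1-P_0,N_1\rangle$.

\begin{lemma}\label{lem:flat}
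For $0<\theta<2\pi$,
\[
\bar\tau-\bar a_0-\bar a_1=\frac{q\,\bar\tau}{1+q}\,(1-\cR),\qquad
\cR=\frac{\sin\theta}{q\sin q\theta}\cdot\frac{\cosh q\lambda-\cos q\theta}{\cosh\lambda-\cos\theta}.
\]
For each $\delta>0$, the supremum of $\cR$ over the pairs with $|\lambda|+\theta\ge\delta$ is less than $1$.
\end{lemma}
\begin{proof}
Assume $\phi_1>\phi_0$. By \eqref{eq:wall},
\begin{align*}
(1+q)\bar\tau\bar a_0&=r_0^2-r_0r_1(\cos\theta+\sin\theta\tan q\phi_0),\\
(1+q)\bar\tau\bar a_1&=r_1^2-r_0r_1(\cos\theta-\sin\theta\tan q\phi_1).
\end{align*}
The sum of the right-hand sides is $\bar\tau^2+(r_0r_1)^{1-q}\sin\theta\sin q\theta$. Since $r_j^q=\cos q\phi_j$, we also have
\[
\bar\tau^2=2r_0r_1(\cosh\lambda-\cos\theta),\qquad \sin^2q\theta=2(r_0r_1)^q(\cosh q\lambda-\cos q\theta).
\]
The identity follows.

Note that $q\theta<\pi$, so $\cR\le0$ when $\theta\ge\pi$. For $\theta<\pi$, the number $\cR$ is the mean of
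\[
\frac{q\sin\theta}{\sin q\theta}\left(\frac{\sinh(q\lambda/2)}{q\sinh(\lambda/2)}\right)^{2}
\qquad\text{and}\qquad \frac{\tan(q\theta/2)}{q\tan(\theta/2)},
\]
with weights $\sinh^2(\lambda/2)$ and $\sin^2(\theta/2)$. Both numbers are less than $1$, because $q<1$, $\sin$ is concave, and $\sinh$ and $\tan$ are convex on the relevant intervals. The formula for $\cR$ extends continuously to $\theta=0$, $\lambda\ne0$, with values less than $1$. It tends to $0$ as $|\lambda|\to\infty$, uniformly for $\theta\le\pi$. The last claim follows by compactness.
\end{proof}

\subsection{The distant wall regime}

\begin{prop}\label{prop:defocus}
For small $\ve$, every chord satisfies
\[
a_0+a_1<\tau\qquad\text{and}\qquad J_1(\tau)\ge\bigl(1+c(\tau/\rho)^2\bigr)a_1 .
\]
\end{prop}
\begin{proof}
Fix a small $\delta>0$ depending only on $\alpha$. We call a chord \emph{short} if $\tau\le\delta\rho$, and \emph{long} otherwise.

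\textbf{Step 1: short chords.} The endpoints bound an arc $[t_0,t_1]$ of the wall of length $\asymp\tau$. Indeed, their values of $\phi$ and $\log r$ differ by $O(\tau/\rho)$. Near each end of the wall $r$ is a regular parameter, and elsewhere $\phi$ is one. Around this arc, $\kappa\asymp\rho^{q-1}$ and $|K|\le k:=C\ve\rho^{q-2}$.

Use Fermi coordinates $(s,y)$ about the chord. The metric is $dy^2+G^2ds^2$, with $G=1+O(ky^2)$ and $\partial_yG=O(k|y|)$. Along the wall write $y'=\sin\vartheta$ and $Gs'=\cos\vartheta$. With suitable orientations,
\[
y''=-\kappa\cos\vartheta+O(k|y|),\qquad y(t_0)=y(t_1)=0 .
\]
It follows that $\vartheta=O(\kappa\tau)$ and $y\asymp\kappa\,(t-t_0)(t_1-t)$. Since $\kappa$ varies by a factor $1+O(\tau/\rho)$ on the arc, it also follows that
\begin{equation}\label{eq:short}
a_j=\frac\tau2\bigl(1+O(\tau/\rho)\bigr),\qquad j=0,1.
\end{equation}
Two integrations by parts give
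\[
\int_{t_0}^{t_1}R''y\,dt=a_0+a_1+\int_{t_0}^{t_1}Ry''\,dt=a_0+a_1-\tau+O(k\tau^3).
\]
By Lemma \ref{lem:curv}, the left-hand side is at most $-c\tau^3/\rho^2$. Hence $\tau-a_0-a_1\ge c\tau^3/\rho^2$ for small $\ve$. Since $J_1(\tau)=\tau-a_0+O(k\tau^3)$ and $a_1<\tau$, both claims hold.

\textbf{Step 2: the length of long chords.} By Lemma \ref{lem:straight}, the direction of the chord differs from that of the segment $P_0P_1$ by $O(\ve\rho^q)$. So $\tau=(1+O(\ve))\bar\tau$ and $\theta<\pi+C\ve$. Since $\bar R_j\le\rho^{1-q}$, we also get
\[
0<\bar R_j\sin\varphi_j\le\bar a_j+C\ve\rho .
\]
As $\bar\tau\ge c\rho$, the quantity $|\lambda|+\theta$ is bounded below. Lemmas \ref{lem:flat} and \ref{lem:curv} then give
\begin{equation}\label{eq:long}
\tau-a_0-a_1\ge c\tau .
\end{equation}

\textbf{Step 3: the Jacobi field along long chords.} Let $s_1=\min\{\tau,(1+q/4)a_0\}$. We claim that
\begin{equation}\label{eq:intK}
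a_0\int_0^{s_1}|K|\,ds\le C\ve .
\end{equation}

Suppose first that $\sin\varphi_0\le(1+q/4)r_0^q$. Then $s_1\le(1-c)r_0$, because $(1+q/4)^2<1+q$. So $r\asymp r_0$ on $[0,s_1]$, and \eqref{eq:intK} follows from Lemma \ref{lem:curv}.

Suppose instead that $\sin\varphi_0>(1+q/4)r_0^q$. Then the initial direction makes an angle at least $c\sin\varphi_0$ with the direction to $O$. On an initial subarc ending at a point with $r\le r_0$, the chord turns by at most $C\ve r_0^q\le C\ve\sin\varphi_0$. Hence $r\ge b:=c\,r_0\sin\varphi_0$ on the whole chord. Integrating as in Lemma \ref{lem:straight} gives $\int|K|\,ds\le C\ve b^{q-1}$. Since $a_0\le Cr_0^{1-q}\sin\varphi_0$, we obtain \eqref{eq:intK} again.

By \eqref{eq:intK}, $J_1'=1+O(\ve)$ on $[0,s_1]$. Together with \eqref{eq:long}, this shows that $J_1$ vanishes at some $s_0=(1+O(\ve))a_0<\tau$. From there on we use only \eqref{eq:sturm}, and obtain
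\[
J_1(\tau)\ge(1-C\ve)(\tau-s_0)\ge\tau-a_0-C\ve\tau\ge a_1+c\tau .
\]
Since $a_1<\tau\le C\rho$, the proof is complete.
\end{proof}

\subsection{Invariant cones}
For a tangent vector $\xi=(\delta\psi,\delta\varphi)$ put $\cQ(\xi)=a\,\delta\psi\,\delta\varphi$. Define the cones $\cC=\{\cQ\ge0\}$ and $\cC'=\{\cQ\le0\}$.

\begin{prop}\label{prop:cones}
The matrix $D\Phi$ has positive entries, and it maps $\cC$ to vectors with slope in $(0,1]$. For $\xi\in\cC$,
\begin{equation}\label{eq:expand}
|\delta\psi_1|\ge\bigl(1+c(\tau/\rho)^2\bigr)|\delta\psi_0|,\qquad \cQ(D\Phi\,\xi)\ge(1+c\tau/\rho)\,\cQ(\xi).
\end{equation}
If the forward orbit of a point is infinite, the upper left entry of $D\Phi^n$ at that point tends to infinity, and the nested cones $(D\Phi^n)^{-1}\cC'$ shrink to a line.
\end{prop}
\begin{proof}
At the end of the chord, the Jacobi field of a variation satisfies $J(\tau)=a_1\delta\psi_1$ and $J'(\tau)=\delta\psi_1-\delta\varphi_1$. Write $D\Phi=(M_{ij})$. Then $M_{11}=J_1(\tau)/a_1$, $M_{12}=J_2(\tau)/a_1>0$ and $\det D\Phi=a_0/a_1$.

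Let $M_{11}^*$ be the upper left entry for the reversed chord. Time reversal gives $M_{22}=(a_0/a_1)M_{11}^*$, so
\[
M_{12}M_{21}=\frac{a_0}{a_1}\,(M_{11}M_{11}^*-1).
\]
By Proposition \ref{prop:defocus}, both $M_{11}$ and $M_{11}^*$ are at least $1+c(\tau/\rho)^2$. So all entries are positive and the first inequality in \eqref{eq:expand} holds. Both $J_1$ and $J_2$ vanish before the end of the chord, so $J_1'(\tau),J_2'(\tau)>0$ by \eqref{eq:sturm}. This gives the bound on the slope.

For $D\Phi^n$, with entries again denoted $M_{ij}$, the arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:sigma}
\inf_{\cQ(\xi)>0}\frac{\cQ(D\Phi^n\xi)}{\cQ(\xi)}=\frac{1+\sqrt\chi}{1-\sqrt\chi},\qquad \chi=\frac{M_{12}M_{21}}{M_{11}M_{22}} .
\end{equation}
For $n=1$ we have $\chi=1-1/(M_{11}M_{11}^*)\ge c(\tau/\rho)^2$. This proves the second inequality in \eqref{eq:expand}.

Along an infinite orbit, $\sum\tau_n/\rho_n=\infty$. The argument is that of \cite{Hal}. If the sum were finite, the chords would eventually be short, and \eqref{eq:short} would give
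\[
\tau_{n+1}/\tau_n=1+O(\tau_n/\rho_n+\tau_{n+1}/\rho_{n+1}).
\]
Then $\tau_n$ would have a positive limit, contradicting $\tau_n\le\tau_n/\rho_n\to0$.

So \eqref{eq:sigma} tends to infinity, and $\chi\to1$. The number $\chi$ is the ratio of the slopes of the edges of $(D\Phi^n)^{-1}\cC'$, so these cones shrink to a line. Finally, $\cQ(D\Phi^n(1,0))\to\infty$, while $\cQ\le C\,\delta\psi^2$ on vectors with slope in $(0,1]$. Hence the upper left entry tends to infinity.
\end{proof}

An \emph{unstable curve} is the graph of a function $\varphi(\psi)$ on an interval, with difference quotients in $[0,1]$. By its \emph{length} we mean the length of that interval. An unstable curve meets $S^+$ at most once. The map $\Phi$ sends each of the resulting pieces to an unstable curve, without decreasing its length.

By Lemma \ref{lem:sing}, $S^-$ is an unstable curve. Hence $S_n^-=\Phi^nS^-$ consists of at most $2^n$ unstable curves. Points of $S^-_n$ have exactly $n$ backward iterates, so all these curves are pairwise disjoint. Symmetrically, $S_n^+=\Phi^{-n}S^+$ consists of finitely many strictly decreasing graphs. Each intersection $S_n^+\cap S_k^-$ is therefore finite. We conclude that
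\begin{equation}\label{eq:countable}
\text{only countably many points have both a finite forward and a finite backward orbit.}
\end{equation}

\section{The ergodic dynamics}\label{sec:ergodic}

\subsection{Stable and unstable manifolds}
We use the following result. It is contained in \cite[Parts I and II]{KS}, with the passage from the K-property to the Bernoulli property supplied by \cite{CH}.

\begin{thm}\label{thm:KS}
Let $\Phi$ be an area-preserving $C^2$ diffeomorphism between open subsets of a rectangle. For each of $\Phi$ and $\Phi^{-1}$, let $Z$ be the complement of its domain in the closed rectangle. Assume that the $\delta$-neighbourhood of $Z$ has area $O(\delta)$, and that the first two derivatives of the map are bounded by a negative power of the distance to $Z$. Assume also that the Lyapunov exponents are non-zero almost everywhere.

Then almost every point has local stable and unstable manifolds. These are $C^1$ arcs contracted exponentially by forward and backward iteration, respectively, and both families are absolutely continuous. If moreover every positive power of $\Phi$ is ergodic, then $\Phi$ is Bernoulli.
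\end{thm}

We check the hypotheses in the coordinates $(t,-\cos\varphi)$, in which $\mu$ is the area. By time reversal it suffices to consider $\Phi$. The set $Z$ consists of the boundary and a monotone graph, so the area bound holds.

For the derivatives, let $b$ be the minimum of $r$ on a chord. Use $\log r$, $\phi$ and the direction as variables, and $\int ds/r$ as time. By \eqref{eq:omega}, the geodesic vector field then has bounded derivatives up to order three. By Lemma \ref{lem:straight}, the chord takes time at most $C(1+|\log b|)$. Gronwall's inequality and the implicit function theorem bound the first two derivatives of $\Phi$ by a negative power of $b\sin\varphi_0\sin\varphi_1$.

It remains to bound $b$ and $\sin\varphi_1$ from below by powers of the distance to $Z$. For $b$, this is Lemma \ref{lem:sing}. For $\sin\varphi_1$, suppose that $\sin\varphi_1\le c\,r_1^q$ with $c$ small. Near $P_1$ the Euclidean curvature of the wall is $\asymp r_1^{q-1}$, while that of the chord is $O(\ve r_1^{q-1})$. So the chord is short, and $a_1\asymp a_0$ by \eqref{eq:short}. In every case $\sin\varphi_1\ge c\min\{b^q,a_0\}$.

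In these coordinates $|\cQ(\xi)|\le|\xi|^2$. So \eqref{eq:expand} and Birkhoff's theorem show that the Lyapunov exponents are non-zero almost everywhere. Thus Theorem \ref{thm:KS} applies, and it remains to prove that each power $\Phi^j$ is ergodic.

We record two consequences. First, local unstable manifolds and their preimages are tangent to $\cC$. Indeed, by time reversal, $|\cQ|$ does not decrease along the backward orbit of a vector with $\cQ<0$, so such a vector cannot be contracted. Hence these manifolds are unstable curves, tangent to $D\Phi\,\cC$. Symmetrically, local stable manifolds are tangent to $(D\Phi^n)^{-1}\cC'$ for every $n$.

Second, Hopf's argument applies. Let $f$ be continuous on the closed rectangle, and let $f^*$ be its Birkhoff average under $\Phi^j$. The forward average is constant on stable manifolds, the backward one is constant on unstable manifolds, and the two agree almost everywhere. Absolute continuity then gives the following statement, in which the manifolds may be iterates of local ones.
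\begin{itemize}
\item[(H)] Let $X,X'$ have positive measure, and suppose that an unstable manifold through each point of $X$ crosses a stable manifold through each point of $X'$. Then $f^*$ is almost everywhere equal to one constant on $X\cup X'$.
\end{itemize}

\subsection{Short manifolds}
Let $p$ be a point with infinite forward orbit at which $\Phi^{-1}$ is defined. Put $\eta=1/100$. By Proposition \ref{prop:cones}, the cones $(D\Phi^n)^{-1}\cC'$ at $p$ shrink to a line, which lies outside $D\Phi\,\cC$.

Choose affine coordinates in which this line is vertical and the vectors of $D\Phi\,\cC$ have slope less than $\eta$ in absolute value. Then choose $n_0$ so that $(D\Phi^{n_0})^{-1}\cC'$ has slope less than $\eta$ with respect to the vertical. Both conditions persist on a small closed $(\psi,\varphi)$-rectangle $U'$ around $p$, on which $\Phi^{-1}$ and $\Phi^{n_0}$ are defined.

Inside $U'$, unstable manifolds and the curves of all $S_n^-$ are then $\eta$-Lipschitz graphs over the horizontal axis. Stable manifolds and the curves of all $S_n^+$ are $\eta$-Lipschitz graphs over the vertical axis. Each of these curves is monotone in $(\psi,\varphi)$, so it meets $U'$ in a connected set. By \eqref{eq:expand}, $\Phi$ multiplies the length of unstable curves in $U'$ by at least some $\Lambda>1$.

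Let $U$ be a square in the affine coordinates, centred at $p$ and compactly contained in the interior of $U'$. From now on constants may depend on $U$ and $U'$, and $\delta>0$ is small.

We call $x\in U$ \emph{$u$-long} if, for some $n\ge0$, the component through $x$ of $\Phi^nW^u_{loc}(\Phi^{-n}x)$ extends horizontally by $3\delta$ on both sides. We define \emph{$s$-long} points symmetrically. Almost every point is both $u$-long and $s$-long once $\delta$ is small enough.

We say that $x$ is \emph{cut at time $n$} if an arc $\Gamma$ of such a component, of horizontal extent at most $3\delta$, joins $x$ to $S_n^-$. In this case $\Phi^{-n}\Gamma$ is an unstable curve joining $\Phi^{-n}x$ to $S^-$. Its preceding images $\Phi^{-i}\Gamma$, $i\le n$, have length at most $C\delta$, so $\Phi^{-i}\Gamma\subset U'$ whenever $\Phi^{-i}x\in U$. Hence
\begin{equation}\label{eq:length}
\operatorname{length}(\Phi^{-n}\Gamma)\le C\delta\Lambda^{-k},\qquad k=\#\{1\le i\le n:\Phi^{-i}x\in U\}.
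\end{equation}

\begin{lemma}\label{lem:tail}
Almost every $x\in U$ which is not $u$-long is cut at some time. If $X(N,\delta)$ is the set of points cut at some time $n>N$, then
\[
\lim_{N\to\infty}\ \limsup_{\delta\to0}\ \mu(X(N,\delta))/\delta=0 .
\]
\end{lemma}
\begin{proof}
By Poincar\'e recurrence, for almost every $x\in U$ there are infinitely many $n$ such that $\Phi^{-n}x\in U$ and $W^u_{loc}(\Phi^{-n}x)$ has length at least some $l(x)>0$ on both sides. Take such an $n$ large.

If $x$ is not $u$-long, one side of the corresponding component has horizontal extent less than $3\delta$. As in \eqref{eq:length}, the preimage of that side under $\Phi^{n}$ is shorter than $l(x)$. So the side can end only at a point where $\Phi^{-n}$ is undefined. That point belongs to some $S_i^-$, which proves the first claim.

For $x\in X(N,\delta)$ let $n(x)>N$ be the least time of a cut. Let $X_k$ be the set where the number of visits in \eqref{eq:length} equals $k$. The map $x\mapsto\Phi^{-n(x)}x$ is injective on $X_k$. Indeed, if two points with different $n(x)$ had the same image, the earlier point would be an extra visit to $U$ for the later one. This map therefore preserves measure on $X_k$. Since $S^-$ is a Lipschitz graph and $\mu$ has bounded density, \eqref{eq:length} gives
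\[
\mu(X_k)\le C\Lambda^{-k}\delta .
\]

We now obtain a second bound. Fix $\gamma>0$. Let $\Omega_i$ be the open set where $\Phi^i$ is defined and the upper left entry of $D\Phi^i$ exceeds $1/\gamma$. By \eqref{eq:countable} and Proposition \ref{prop:cones}, these sets cover all but countably many points of $S^-$. So there are $N$ and a finite union $E\subset S^-$ of compact arcs such that $E\subset\Omega_1\cup\dots\cup\Omega_N$ and $S^-\setminus E$ has length less than $\gamma$.

Let $\delta$ be small and $n>N$. If $\Phi^{-n}\Gamma$ ends on $E$, it lies in a single $\Omega_i$ with $i\le N$. Its length is then at most $C\gamma\delta$. Otherwise $\Phi^{-n}x$ lies within $C\delta$ of the finitely many arcs of $S^-\setminus E$. Hence $\mu(X_k)\le C\gamma\delta$ for all $k$, once $\delta$ is small enough.

Combining the two bounds,
\[
\limsup_{\delta\to0}\mu(X(N,\delta))/\delta\le C\sum_{k\ge0}\min\{\Lambda^{-k},\gamma\}.
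\]
The right-hand side tends to $0$ with $\gamma$.
\end{proof}

By time reversal, the same statement holds for $s$-long points and the curves $S_n^+$.

\subsection{Proof of Theorems \ref{thm:one}(a) and \ref{thm:many}}

\textbf{Step 1: few squares are bad.} Divide $U$ into equal squares of side $\delta$. Call a square \emph{good} if a positive measure set of its points is both $u$-long and $s$-long. We claim that the number of bad squares is $o(1/\delta)$.

Fix $N$. For a square $B$, let $\hat B$ be the concentric square of side $9\delta$. The curves forming $S_0^-,\dots,S_N^-$ are finitely many and pairwise disjoint. Away from small neighbourhoods of their endpoints, they keep a positive distance from each other in $U'$. The parts inside those neighbourhoods have small total length. So $\hat B$ meets two of these curves for only $o(1/\delta)$ squares $B$.

Suppose that $\hat B$ meets at most one of them. The points of $B$ which are cut at a time $n\le N$ then lie in a horizontal strip of height $15\eta\delta<\delta/6$. On the other hand, $X(N,\delta)$ fills more than one sixth of the area of at most $C\mu(X(N,\delta))/\delta^2$ squares.

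In every remaining square, the points which are not $u$-long fill at most one third of the area. The same count applies to $s$-long points. Letting first $\delta\to0$ and then $N\to\infty$, Lemma \ref{lem:tail} proves the claim.

\textbf{Step 2: local ergodicity.} Take a $u$-long point and an $s$-long point lying in the same square or in adjacent squares. Their manifolds cross. By (H), $f^*$ is almost everywhere constant on the points of a good square which are both $u$-long and $s$-long. The constant is the same for adjacent good squares.

By Step 1, only a proportion $o(1)$ of the rows and columns contain a bad square. The union of the other rows and columns is connected and covers $U$ up to measure $o(1)$. The points which fail to be $u$-long or $s$-long also have measure $o(1)$. Letting $\delta\to0$, we find that $f^*$ is almost everywhere constant on $U$. Continuous functions are dense in $L^2$, so $U$ lies in one ergodic component of $\Phi^j$, up to a null set.

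\textbf{Step 3: global ergodicity.} Let $p_0$ have an infinite forward orbit. Step 2 applies to $p=\Phi(p_0)$. Since $\Phi$ is a local diffeomorphism at $p_0$ and commutes with $\Phi^j$, a neighbourhood of $p_0$ also lies in one ergodic component of $\Phi^j$. By time reversal, the same holds for points with an infinite backward orbit.

By \eqref{eq:countable}, only countably many points are left out. The complement of a countable set in the rectangle $\Sigma$ is connected. Hence $\Phi^j$ is ergodic for every $j\ge1$, and $\Phi$ is Bernoulli by Theorem \ref{thm:KS}. \qed

\appendix
\section{Other exponents and other energies}\label{app}
We prove parts (b) and (c) of Theorem \ref{thm:one}. Here $V=|x|^{-\alpha}$.

\subsection*{Zero energy and $2<\alpha\le4$}
The change of variable of Section \ref{sec:JM} still applies, with $\omega=0$ and $q\ge1$. For $\alpha=4$ the wall is the circle $r=\cos\phi$, and $\varphi$ is a first integral.

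Let $q>1$. By \eqref{eq:wall}, the chord joining the points $\phi=\pm\pi/(2+2q)$ is orthogonal to the wall at both ends. It is a $2$-periodic orbit, and
\[
\frac\tau R=2(1+q)\sin^2\frac{\pi}{2(1+q)} .
\]
This analytic function of $q$ decreases strictly from $2$ to $0$ on $(1,\infty)$. At both points of the orbit, $D\Phi$ is the same matrix, with determinant $1$ and trace $2(\tau/R-1)\in(-2,2)$. So, for almost every $\alpha\in(2,4)$, the orbit is elliptic with a Diophantine rotation number.

By Herman's last geometric theorem \cite{FK}, a Diophantine elliptic fixed point of a smooth area-preserving map is surrounded by arbitrarily small invariant curves. Hence $\Phi$ is not ergodic. This proves (b).

\subsection*{Non-zero energy}
If $h>0$, the orbit which leaves the point $dw$ in the direction $w$ escapes with positive asymptotic speed. The force is integrable along it, so nearby orbits escape as well.

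If $-d^{-\alpha}<h<0$, we use Lazutkin's argument \cite{Laz}; see \cite{Zha} for systems with a potential. The phase space is a disc. Its boundary, where the normal velocity $v$ vanishes, is the periodic orbit of a particle constrained to $\ell$. Let $F>0$ be the force pressing this particle against the wall, and let $\dot F$ be its time derivative along that orbit.

The billiard map is smooth up to $v=0$, in coordinates consisting of $v$ and an angle along the boundary. A flight lasts $2v/F+O(v^2)$, and it ends with normal speed
\[
v+\tfrac23\dot Fv^2/F^2+O(v^3).
\]
Put $I=vF^{-1/3}$, and let $\vartheta$ be an angle with $\dot\vartheta=\frac12F^{2/3}$ along the boundary orbit. Then
\[
\Phi(\vartheta,I)=\bigl(\vartheta+I+O(I^2),\ I+O(I^3)\bigr),
\]
with smooth remainders. Area preservation on the disc gives the intersection property. By Moser's small twist theorem \cite{Mos}, each annulus $\delta<I<2\delta$ with $\delta$ small contains an invariant curve around the disc. Such a curve separates two invariant sets of positive measure. This proves (c).

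\end{document}
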